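# Permanent protection of a collective state from inhomogeneous dephasing with a bounded dressing field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dressing a stored excitation with an auxiliary sensor state protects it continuously from inhomogeneous dephasing. Existing dressing fields leave a frequency shift of third order in the inhomogeneity, so the coherence eventually decays. We construct a bounded field that removes the shift to all orders. It is an aperiodic train of zero-area pulses whose widths and carrier frequencies follow a golden-ratio sequence. For any sensor more sensitive than the qubit, we prove that the loss of coherence stays below a time-independent bound, inversely proportional to the mean dressing power. The field also retains the robustness of double dressing to static drive errors. We further prove that no periodic field protects permanently, and that removing even the third-order shift requires the sensor population to approach or exceed one half. Lower bounds on the mean power and the peak Rabi frequency show that the construction is optimal up to constant factors.

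---

The constituents of an ensemble rarely share the same transition frequency. In an atomic vapor, each atom has its own Doppler shift, and a stored spin wave dephases even when every atom remains coherent.

Motional dephasing can be avoided by a Doppler-free excitation geometry, when one is available [1]. It can also be reversed at a chosen time by transferring the excitation to an auxiliary level [2–4], a procedure that is exact for infinitely strong pulses. Shaped pulses can compensate static detunings to any accuracy or any finite order at a fixed final time [5,6]. Repeated decoupling sequences can produce a stroboscopic coherence plateau, with pulse-width errors treated to leading order [7].

Finkelstein *et al.* [8] obtained continuous protection by dressing the stored state with a sensor state of opposite sensitivity. Their best scheme, double dressing, leaves a shift that is cubic in the inhomogeneity. The power it needs therefore grows linearly with the storage time. Recent work has studied the complementary requirement that the dressed states of a driven ensemble be aligned [9]. To our knowledge, no bounded field has been shown to remove the residual shift altogether.

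Here we give such a field. It acts on the same three-level system, and keeps the whole ensemble close to a common state at every instant, indefinitely. We use the transparent pulses of self-induced transparency [10,11] and their exact nonlinear superposition [12]. Such pulses have been proposed as phase gates [13], and cyclic pulses on an auxiliary transition are known to compensate the Doppler phase to first order [3]. Our distribution of pulse parameters is adapted from the circular soliton gas of El and Tovbis [14]. The new steps are a deterministic ordering of the pulses and a proof that errors never accumulate.

We first describe the field and state its performance. We then give limits that apply to any dressing field, and turn to motional dephasing. The waveform is defined in Methods, and all proofs are in the Supplementary Information.

### Permanent protection using a sensor state

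Consider a qubit $\{|{\downarrow}\rangle,|{\uparrow}\rangle\}$ and a sensor state $|S\rangle$. Relative to the uncoupled state $|{\downarrow}\rangle$, a static inhomogeneity shifts $|{\uparrow}\rangle$ by $-\delta$ and $|S\rangle$ by $s\delta$. We take $s>1$. In the basis $\{|{\uparrow}\rangle,|S\rangle\}$, the Hamiltonian is [8]

$$
H=\delta\begin{pmatrix}-1&0\\0&s\end{pmatrix}+\Omega(t)\,\sigma_y . \tag{1}
$$

Double dressing is the choice $\Omega(t)=\sqrt2\,\Omega\cos\Delta t$, with $\Omega^2\approx\Delta^2/s$ for $s\gg1$. Its residual shift is $s\delta^3/\Omega^2$.

We replace the steady tones by pulses $\Omega=\dot\Phi$ of the form [11]

$$
\Phi(t)=-2\arctan\left[\frac{y}{\nu}\,\frac{\sin(\nu\Delta t)}{\cosh(y\Delta t)}\right]. \tag{2}
$$

Here $\Delta$ sets the frequency scale, $\pm\nu\Delta$ are the carrier detunings, and $y\Delta$ is the inverse duration. For every $\delta$, such a pulse returns the population to $|{\uparrow}\rangle$. It multiplies the freely evolved amplitude by the phase factor

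$$
B(p)=\frac{(p+y)^2+\nu^2}{(p-y)^2+\nu^2},\qquad p=-i\,\frac{(s+1)\delta}{\Delta}. \tag{3}
$$

The phase of one pulse is nonlinear in $\delta$, but its average over a suitable family is exactly linear. For $y=\sqrt{1-x^2}$ and $\nu=x+\tfrac12$,

$$
\frac12\int_{-1}^{1}\ln B\,dx=\pi p\qquad(|p|\le\tfrac14). \tag{4}
$$

One pulse per interval $\pi(s+1)/\Delta$ thus cancels the free phase $\delta t$ on average. To sample the family evenly, we center pulse $j=1,2,\dots$ at $t_j$ and give it the parameter $x_j$,

$$
t_j=j\,\frac{\pi(s+1)}{\Delta},\qquad x_j=2\{j\alpha\}-1,\qquad \alpha=\frac{\sqrt5-1}{2}, \tag{5}
$$

where $\{\cdot\}$ is the fractional part. The pulses overlap, and some are arbitrarily long. We therefore combine them by exact soliton superposition (see Methods).

Our main result is the following. Fix any $s_0>1$. There is a constant $M$, depending only on $s_0$, such that for all $s\ge s_0$ and $\Delta>0$ the field satisfies

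$$
|\Omega(t)|\le M\Delta,\qquad P\equiv\lim_{t\to\infty}\frac1t\int_0^t\Omega^2\,dt'=\frac{\Delta^2}{s+1}. \tag{6}
$$

Let $\psi_{\delta,\varepsilon}(t)$ evolve from $|{\uparrow}\rangle$ under the field $(1+\varepsilon)\Omega(t)$, where $\varepsilon$ is a static drive error. Then, **for all $t\ge0$, all real $\delta$, and all $|\varepsilon|\le1$,**

$$
\boxed{\;\|\psi_{\delta,\varepsilon}(t)-\psi_{0,0}(t)\|\le M\left[\frac{(s+1)|\delta|}{\Delta}+|\varepsilon|+|\varepsilon\delta|\,t\right].\;} \tag{7}
$$

With a calibrated drive, the right-hand side does not depend on time. The norm includes the phase relative to $|{\downarrow}\rangle$, so any qubit state is protected.

The reference state is $\psi_{0,0}=\cos\Phi\,|{\uparrow}\rangle+\sin\Phi\,|S\rangle$, where $\Phi(t)=\int_0^t\Omega\,dt'$ is known and bounded by $M$. At any moment, a pulse of area $-\Phi(t)$ and duration at most $M/\Delta$ returns it to $|{\uparrow}\rangle$ for retrieval. The long-time average of $|\Phi|$ is at most $M/(s+1)$. For large $s$, the excitation is therefore close to $|{\uparrow}\rangle$ most of the time.

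### Limits on any dressing field

The construction is aperiodic and occasionally strong. Both properties are necessary, even if complex $\Omega(t)$ is allowed.

First, under a periodic field of finite area per period, no quasienergy is constant on an interval of $\delta$. If $\delta$ has a probability density, the ensemble coherence then decays to zero.

Second, weak admixing cannot remove the cubic shift. Consider a bounded field and a family of normalized solutions $\psi_\delta(t)$ whose first two $\delta$-derivatives at $\delta=0$ are bounded in time. Let $\rho_S(t)$ be the sensor population of $\psi_0$, and let $w(t)$ be the component of $\partial_\delta\psi$ orthogonal to $\psi_0$. The third-order shift is exactly

$$
\Delta\omega_{\delta^3}=(s+1)\,\delta^3\;\overline{(1-2\rho_S)\,|w|^2}, \tag{8}
$$

where the bar denotes a time average. For double dressing with $s\gg1$, we have $\rho_S\ll1$ and $\overline{|w|^2}\approx1/\Omega^2$, which recovers $s\delta^3/\Omega^2$.

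Suppose that the third derivative is also bounded, so that this shift is absent. Define $K=\sup_t\|\partial_\delta\psi_\delta(t)\|_{\delta=0}$, which measures the remaining bounded sensitivity. Then

$$
\limsup_{t\to\infty}\rho_S\ge\frac12,\qquad P\ge\frac{s}{16K^2},\qquad \sup_t|\Omega|\ge\frac{s+1}{8K}. \tag{9}
$$

Our field has dressed solutions with all derivatives bounded and $K\le M(s+1)/\Delta$. By Eq. (6), it attains both resource bounds up to factors depending only on $s_0$. At fixed $K$, removing all orders thus costs only a constant factor more than removing the third.

### Motional dephasing

For a spin wave, $\delta$ is the Doppler shift. Let $\sigma$ be its root-mean-square value. The normalized retrieval efficiency $\mathcal C(t)$ is the squared modulus of the ensemble average of $\langle\psi_{0,0}|\psi_{\delta,0}\rangle$. Since $|z|^2\ge2\,\mathrm{Re}\,z-1$ for any complex $z$, Eqs. (6) and (7) give

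$$
\mathcal C(t)\ge1-M^2\,\frac{(s+1)\sigma^2}{P}\qquad\text{for all }t\ge0. \tag{10}
$$

This holds for any velocity distribution of finite variance, including a thermal one with its tails. At sufficient finite power, the inhomogeneous dephasing time is infinite.

To keep the phase error below $\vartheta$ for a time $t$, double dressing with $s\gg1$ needs $P\sim s\sigma^3t/\vartheta$. Here $P\sim M^2s\sigma^2/\vartheta^2$ suffices for every $t$. The advantage sets in by $\sigma t\sim M^2/\vartheta$ and then grows without limit.

### Potential application to other systems

The proof does not depend on the origin of $\delta$ or on a large $s$. It covers, for instance, the magnetically sensitive $^{88}\mathrm{Sr}^+$ qubit with $s=6$ proposed in Ref. [8]. The field is real, so it requires only amplitude modulation, with sign changes, of one resonant source. The scheme is best suited to systems whose homogeneous lifetime greatly exceeds $1/\sigma$.

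### Discussion

Table I lists the residual sensitivities. The pulse train removes every shift that depends on $\delta$ alone. Like double dressing, it has no shift from a drive error alone, and its cross term has the same scaling.

**Table I. Residual shifts for $s\gg1$.** Here $\Omega=\sqrt P$ and $\delta_\Omega=\varepsilon\Omega$. The first two rows follow Ref. [8]. The last row is the growth rate permitted by Eq. (7).

| | $O(\delta_\Omega)$ | $O(\delta\delta_\Omega)$ | $O(\delta^2)$ | $O(\delta^3)$ | higher orders in $\delta$ |
|---|---|---|---|---|---|
| single dressing | $2\delta_\Omega/\sqrt s$ | not listed | $\sqrt s\,\delta^2/\Omega$ | not listed | present |
| double dressing | 0 | $2\delta\delta_\Omega/\Omega$ | 0 | $\sim s\delta^3/\Omega^2$ | present |
| pulse train | 0 | $\le M\lvert\delta\delta_\Omega\rvert/\Omega$ | 0 | 0 | 0 |

Permanent protection has a price. Double dressing has $PK^2\sim1$, whereas Eq. (9) requires $PK^2\ge s/16$ once the cubic shift is removed. Double dressing therefore remains preferable for short storage. The experiment of Ref. [8] had $s\sigma/\Delta\approx0.4$ and was limited by homogeneous decay, and we claim no gain in that regime.

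Our results are analytical and concern Eq. (1) with static $\delta$ and $\varepsilon$. They exclude homogeneous decay, velocity-changing collisions, and the case $s=1$. One step of the proof uses compactness, so we do not obtain a numerical value of $M$.

In conclusion, a bounded field can eliminate the accumulation of inhomogeneous dephasing in the sensor-state scheme, with optimal scaling of its mean power and peak amplitude. Evaluating $M$ and removing the cross term with drive errors remain open.

### Methods

*Units.* We set $\tau=\Delta t/2$, $u=2\Omega/\Delta$, $c=(s-1)/(s+1)$, and $E=-i\sigma_y$. The pulse spacing is $T=\pi(s+1)/2=\pi/(1-c)$. The Schrödinger equation becomes

$$
\partial_\tau\psi=[\,p(c-\sigma_z)+uE\,]\psi . \tag{11}
$$

*Superposition of $N$ pulses.* Let $y_j,\nu_j,B_j$ correspond to $x_j$. At time $\tau$, let $J$ be the number of pulses with $jT\le\tau$. For an elapsed pulse ($j\le J$), set $\kappa_j=-1$ and $I_j=\{k:j<k\le J\}$. For an upcoming pulse, set $\kappa_j=1$ and $I_j=\{k:J<k<j\}$. Define

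$$
q_j(p)=(p-\kappa_jy_j)^2+\nu_j^2,\qquad h_j(p)=e^{2p(\tau-jT)}\prod_{k\in I_j}B_k(\kappa_jp)^2 . \tag{12}
$$

Let $[f]_j$ be the polynomial of degree at most one that interpolates $f$ at the roots of $q_j$, matching value and slope at a double root. The unknowns $R_j(p)$ are two-component vectors of real polynomials of degree at most one. They obey the $4N$ real linear equations

$$
R_j=\left[\,4y_j\,p\,h_j(p)\left(e_2+\sum_k\frac{E\,R_k(-p)}{q_k(-p)}\right)\right]_j , \tag{13}
$$

where $e_1=|{\uparrow}\rangle$ and $e_2=|S\rangle$. The field is

$$
u(\tau)=-2\sum_j e_2\cdot\partial_pR_j . \tag{14}
$$

*The infinite train.* We take $N\to\infty$ and apply the field for $\tau\ge0$. It is preceded by a square pulse of amplitude $\pm\Delta$ that supplies the bounded initial area $\Phi|_{\tau=0}$ defined in Sec. F. In Eq. (7), time is counted from the start of that pulse.

### References

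[1] N. Šibalić, J. M. Kondo, C. S. Adams, and K. J. Weatherill, Phys. Rev. A **94**, 033840 (2016).
[2] Y. Jiao *et al.*, arXiv:2409.04769.
[3] X.-F. Shi, Y. Lu, Y. Jiao, and J. Zhao, arXiv:2607.12513.
[4] I. Maillette de Buy Wenniger *et al.*, arXiv:2604.13900.
[5] J.-S. Li and N. Khaneja, Phys. Rev. A **73**, 030302(R) (2006).
[6] J. Zeng, X.-H. Deng, A. Russo, and E. Barnes, arXiv:1703.00816.
[7] K. Khodjasteh *et al.*, arXiv:1206.6087.
[8] R. Finkelstein *et al.*, Phys. Rev. X **11**, 011008 (2021); arXiv:2004.02295.
[9] S. Satyajit *et al.*, arXiv:2608.17026.
[10] S. L. McCall and E. L. Hahn, Phys. Rev. **183**, 457 (1969).
[11] G. L. Lamb, Jr., Rev. Mod. Phys. **43**, 99 (1971).
[12] V. E. Zakharov and A. B. Shabat, Sov. Phys. JETP **34**, 62 (1972).
[13] S. E. Economou, L. J. Sham, Y. Wu, and D. G. Steel, Phys. Rev. B **74**, 205415 (2006).
[14] G. El and A. Tovbis, Phys. Rev. E **101**, 052207 (2020).
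[15] P. Deift, S. Kamvissis, T. Kriecherbauer, and X. Zhou, Commun. Pure Appl. Math. **49**, 35 (1996).
[16] X. Zhou, SIAM J. Math. Anal. **20**, 966 (1989).
[17] F. Gesztesy, W. Karwowski, and Z. Zhao, Duke Math. J. **68**, 101 (1992).
[18] L. Kuipers and H. Niederreiter, *Uniform Distribution of Sequences* (Wiley, 1974), Chap. 2.

---

## Supplementary Information

## Derivation of the protection bound

Below, $C$ denotes constants that depend only on $s_0$ and may change from line to line. Section A adapts the soliton construction of Ref. [12], the exchange of poles of Ref. [15], and a vanishing argument of the type used in Ref. [16]. Limits of infinitely many solitons were studied earlier for the Korteweg–de Vries equation [17]. Here we need bounds uniform in time, with poles dense on two circles.

### A. Exact solution for finitely many pulses

For a vector function, write $\tilde f(p)=Ef(-p)$, and define

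$$
m(\tau,p)=e_1+\sum_j\frac{R_j(p)}{q_j(p)} .
$$

Roots of $q_j(\pm p)$ belonging to different pulses never coincide (Sec. B). Since $q_j(-p)-q_j(p)=4\kappa_jy_jp$, Eq. (13) states that

$$
m-\kappa_jB_j(\kappa_jp)\,h_j\,\tilde m\quad\text{is regular at the roots of }q_j. \tag{S1}
$$

*Solvability.* Consider the even rational function $m(p)\cdot m(-p)$, with the bilinear dot product. Because $\tilde m(p)\cdot m(-p)=0$, Eq. (S1) shows that it has no poles. It is therefore constant. For imaginary $p$ it equals $\|m\|^2$, so $\|m\|=1$ there.

If $e_1$ is replaced by zero, the same argument gives $m=0$. The square system (13) thus has a unique solution. Both conclusions persist if the $h_j$ are multiplied by arbitrary real numbers.

*Equation of motion.* Let $L=\partial_\tau+p\sigma_z-uE$, which commutes with the tilde operation. Between pulse centers, Eq. (S1) written for $e^{-p\tau}m$ has coefficients independent of $\tau$. Hence

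$$
e^{p\tau}L(e^{-p\tau}m)=\partial_\tau m-p(1-\sigma_z)m-uEm
$$

also satisfies Eq. (S1). This function has denominators $q_j$, and it vanishes at $p=\infty$ by Eq. (14). It solves the homogeneous system and is therefore zero.

*Crossing a pulse center.* At $\tau=iT$ we have $h_i=1$, and $m-B_i\tilde m$ is regular at the poles of $B_i$. Applying the tilde shows that $\tilde m+m/B_i$ is regular at the zeros of $B_i$. This is condition (S1) for $m/B_i$ with pulse $i$ elapsed.

For every other pulse, the substitution $m\to m/B_i$ multiplies $h_j$ by $B_i^{-2}$, as Eq. (12) prescribes. By uniqueness, $m$ jumps to $m/B_i$. The field is continuous because $B_i(\infty)=1$. Thus

$$
\Psi(\tau,p)=e^{-\pi p\tau/T}\prod_{k\le J}B_k(p)\;m(\tau,p) \tag{S2}
$$

solves Eq. (11), and it is normalized for real $\delta$.

### B. Distribution of the pulse parameters

We use two standard facts about the golden ratio [18]. First, $\mathrm{dist}(n\alpha,\mathbb Z)\ge1/(3n)$ for $n\ge1$. Second, by Koksma's inequality and the discrepancy bound for this sequence, a function $f$ of total variation $V$ on $[-1,1]$ obeys

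$$
\Big|\sum_kf(x_k)-n\langle f\rangle\Big|\le CV\ln2n
$$

over any $n$ consecutive indices. Here $\langle f\rangle=\frac12\int_{-1}^1f\,dx$.

The first fact gives $|x_j-x_k|\ge2/(3|j-k|)$, also modulo 2. The roots $\pm y_j+i\nu_j$ lie on the circle $|p-i/2|=1$, and their conjugates lie on $|p+i/2|=1$. The distance $D$ between any root of pulse $j$ and any root of pulse $k\ne j$ satisfies

$$
D\ge|y_j-y_k|,\qquad D\ge\tfrac13|x_j-x_k|\ge\frac{1}{C|j-k|}. \tag{S3}
$$

For roots on the same circle this is immediate. For roots on different circles, note that $\pm y_k-i\nu_k$ has squared distance $1+2\nu_k\le4$ from $i/2$. Hence $2|\nu_k|\le3D$, and likewise $2|\nu_j|\le3D$. Adding gives Eq. (S3).

Since $1-|x|\le y^2$, long pulses are rare:

$$
y_j,y_k\le Y\ \Rightarrow\ |j-k|\ge\frac1{3Y^2},\qquad\text{and}\qquad y_j^2\ge\frac{2}{3j}. \tag{S4}
$$

To compute averages, put $e^{i\theta}=y+ix$. Then $B$ is the product of $(\xi+e^{-i\theta})/(\xi-e^{i\theta})$ at $\xi=p-i/2$ and the same expression with $\theta\to-\theta$ at $\xi=p+i/2$. For $|\xi|<1$, expanding in powers of $\xi$ gives

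$$
\frac12\int_{-\pi/2}^{\pi/2}\ln\frac{1+\xi e^{i\theta}}{1-\xi e^{-i\theta}}\,\cos\theta\,d\theta=\frac{\pi\xi}{2}.
$$

The even terms vanish by parity, and the higher odd terms by orthogonality. This proves Eq. (4), with the branch $\ln B(0)=0$.

For $|\xi|>1$, the corresponding expansion gives $\pi/(2\xi)$. Taking real parts, and using continuity at $|\xi|=1$,

$$
\langle\ln|B(p)|\rangle\le\pi\,\mathrm{Re}\,p\qquad(\mathrm{Re}\,p>0). \tag{S5}
$$

### C. Decay of the pulse weights

Let $p_j=\kappa_jy_j+i\nu_j$ and $d_j=|\tau-jT|$. For a function with $f(\bar p)=\overline{f(p)}$, define

$$
\|f\|_j=|f(p_j)|+\left|\frac{f(p_j)-f(\bar p_j)}{p_j-\bar p_j}\right|,
$$

with a derivative in the second term if $\nu_j=0$. This seminorm is submultiplicative and uniformly equivalent to the coefficient norm of $[f]_j$. If $y_j\le\frac12$, then $|\nu_j|>\frac13$ and $\|f\|_j\le4|f(p_j)|$. We show that

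$$
\|h_j\|_j\le Ce^{-cy_jd_j}. \tag{S6}
$$

Let $n=|I_j|\le d_j/T$. The case $n=0$ needs only the exponential factor, so take $n\ge1$. As a function of the parameter $x$,

$$
\ln|B(y_j+i\nu_j)|=G_+(x)+G_-(x),\qquad G_\pm=\tfrac12\ln\left(1+\frac{4yy_j}{D_\pm^2}\right),
$$

where $D_\pm=|y_j+i\nu_j-(y\pm i\nu)|$. Each $D_\pm^2$ has the form $a+bx-2yy_j$ with $a\ge|b|$. The derivative of $(a+bx)/y$ is $(b+ax)/y^3$, so each $G_\pm$ has a single maximum, possibly infinite.

Since $y\le y_j+D_\pm$, we also have $G_\pm\le\ln(1+2y_j/D_\pm)$. At the points $x_k$ with $k\in I_j$, this gives $G_\pm\le Cy_j\sqrt n$, as follows.

- If $y_j>\frac12$, use $D_\pm\ge1/(Cn)$.
- If $y_j\le\frac12$, then $D_-\ge2|\nu_j|/3>2/9$. Also $D_+\ge|x_j|\ge\sqrt3/2$ when $x_jx_k\le0$.
- In the remaining case, $D_+(D_++2y_j)\ge|x_j^2-x_k^2|\ge1/(Cn)$. Hence $1/D_+\le C(\sqrt n+y_jn)$, and $G_+\le\ln(1+Cy_j\sqrt n+Cy_j^2n)\le Cy_j\sqrt n$.

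Truncate $G_\pm$ at this height. Their values at the $x_k$ are unchanged, and their variation is at most $Cy_j\sqrt n$. Koksma's inequality and Eq. (S5) yield

$$
\sum_{k\in I_j}\ln|B_k(y_j+i\nu_j)|\le y_j\big(\pi n+C\sqrt n\ln2n\big).
$$

Now $\pi n\le(1-c)d_j$, and $C\sqrt n\ln2n\le cd_j/4+C$. Therefore $|h_j(p_j)|\le Ce^{-3cy_jd_j/2}$. This is where $s>1$ is needed.

For $y_j\le\frac12$, Eq. (S6) follows at once. For $y_j>\frac12$, apply the product rule for divided differences. Relative to its value, the exponential has divided difference at most $2d_j$. Each of the $4n$ quadratic factors or inverse factors contributes at most $Cn^2$, by Eq. (S3). The resulting factor $1+2d_j+Cn^3$ is absorbed by the spare exponential decay.

### D. Uniform bound on the waveform

*Summable weights.* Define

$$
g_j^2=y_je^{-cy_jd_j},\qquad \mu_j=y_j^{1/3}e^{-cy_jd_j/2}=g_j^{1/3}\,y_j^{1/6}e^{-cy_jd_j/3}.
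$$

By Eq. (S4), the centers of pulses with $Y/2<y_j\le Y$ are at least $Y^{-2}$ apart. For fixed $a,a'>0$, these pulses contribute at most $CY^a$ to $\sum_jy_j^ae^{-a'cy_jd_j}$. Summing over $Y=1,\frac12,\frac14,\dots$ gives

$$
\Gamma(\tau)\equiv\sum_jg_j^2\le C,\qquad\sum_j\mu_j\le C,\qquad\sum_{g_j\le\eta}\mu_j\le C\eta^{1/3}. \tag{S7}
$$

Set $R_j=g_jX_j$, with $\|X\|^2=\sum_j\|X_j\|_j^2$. Equation (13) takes the form $X=b+AX$. By Eq. (S6),

$$
\|b_j\|_j\le Cg_j,\qquad\|A_{jk}\|\le Cg_jg_k\,\|1/q_k(-p)\|_j .
$$

*Off-diagonal blocks.* Let $n=|j-k|\ge1$, and let $y_<$ and $y_>$ be the smaller and larger of $y_j,y_k$. Equation (S3) gives $y_>\le y_<+D$, and so $1/D\le C(1+y_<n)/y_>$.

If $y_>>\frac12$, we use $\|1/q_k(-p)\|_j\le C/D^4$, with $D$ the smallest root distance. Otherwise the two roots of $q_k$ are at least $2/3$ apart, and the bound is $C/D$. In both cases,

$$
\|1/q_k(-p)\|_j\le C(1+y_<n)^4/y_> .
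$$

Put $v=y_jd_j+y_kd_k\ge y_<n$. By Eq. (S4),

$$
\frac{y_<}{y_>}=\Big(\frac{y_<}{y_>^2}\Big)^{2/3}(y_jy_k)^{1/3}\le(3v)^{2/3}(y_jy_k)^{1/3}.
$$

Consequently,

$$
g_j^2g_k^2\,\|1/q_k(-p)\|_j^2\le C\,\frac{y_<}{y_>}(1+v)^8e^{-cv}\le C\mu_j\mu_k . \tag{S8}
$$

*Diagonal blocks.* We have $A_{jj}X_j=[\kappa_jh_jEX_j(-p)]_j$, so $\|A_{jj}\|\le Cg_j^2/y_j\le C$. Together with Eqs. (S7) and (S8), this gives $\|A\|\le C$.

Let $\gamma\in[0,1]$ and $\mathbf a=X_j(p_j)$. At $p_j$, the polynomial $(1-\gamma A_{jj})X_j$ equals

$$
\mathbf a-\gamma\kappa_jh_j(p_j)E\bar{\mathbf a}+O(y_j\|X_j\|_j).
$$

The vectors $\mathbf a$ and $E\bar{\mathbf a}$ are orthogonal in $\mathbb C^2$. Hence, for $y_j$ below a fixed threshold,

$$
\|(1-\gamma A_{jj})X_j\|_j\ge\tfrac18\|X_j\|_j . \tag{S9}
$$

Above that threshold, small $g_j$ implies $\|A_{jj}\|\le\frac12$. Thus Eq. (S9) holds whenever $g_j$ is sufficiently small.

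*Uniform invertibility.* We claim that

$$
\|X\|\le C\,\|(1-\gamma A)X\| \tag{S10}
$$

for all $N$, $\tau\ge0$, $s\ge s_0$ and $\gamma\in[0,1]$. Suppose otherwise. Then there is a sequence of these parameters, and of unit vectors $X$, with $(1-\gamma A)X\to0$. For small $\eta$, Eqs. (S7)–(S9) imply

$$
\sum_{g_j\le\eta}\|X_j\|_j^2\le C\eta^{1/3}+o(1).
$$

Pulses with $g_j>\eta$ have $y_j>\eta^2$ and bounded $d_j$. They lie within a bounded number of indices from $J$.

Relabel $j\to j-J$, and set $g_j=X_j=0$ for absent pulses. Pass to a subsequence along which $x_j$, $g_j$, $[\gamma h_j]_j$ and $X_j$ converge for each $j$. The tail estimate shows that the limit $X$ has norm one and is supported where $g_j>0$, and hence $y_j>0$. We keep only those indices.

Equations (S3), (S7) and (S8) persist in the limit, and allow us to pass to the limit in each row. The limiting $R_j=g_jX_j$ thus satisfy the homogeneous system. In particular, modulo $q_j$, each $R_j$ is a scalar polynomial times $ES_j$, where

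$$
S_j=\sum_k[R_k(-p)/q_k(-p)]_j .
$$

Since $\sum_j\|R_j\|_j<\infty$, the function $m_0=\sum_jR_j/q_j$ is analytic off the two circles. Expand $m_0(p)\cdot m_0(-p)$ term by term in partial fractions. The double sum converges absolutely, by Eq. (S8) and the diagonal bound $g_j^2\|1/q_j(-p)\|_j\le C$. We obtain

$$
m_0(p)\cdot m_0(-p)=\sum_j\frac{[R_j\cdot S_j]_j}{q_j(p)}+(p\to-p)=0 .
$$

So $m_0$ vanishes on the imaginary axis. That axis meets all four regions bounded by the circles, and $m_0$ vanishes in each of them.

If $\nu_j\ne0$, the root $p_j$ lies on only one circle. Let $p\to p_j$ along a radius of that circle. Each $q_k$ has one root on each circle, so $|(p-p_j)R_k/q_k|\le C_j\|R_k\|_k$, with $C_j$ independent of $k$. Dominated convergence gives $R_j(p_j)=0$. Since $R_j$ is real and of degree at most one, $R_j=0$.

By Eq. (S3), at most one pulse has $\nu_j=0$, and its term must then vanish too. This contradicts $\|X\|=1$ and proves Eq. (S10).

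*The infinite train.* Equation (S10) gives $\|X\|\le C\sqrt\Gamma$, and therefore

$$
\sum_j\|R_j\|_j\le C\,\Gamma(\tau)\le C . \tag{S11}
$$

This bounds $u$ and proves the first part of Eq. (6).

To compare $N$ pulses with $N'>N$, pad the first solution with zeros. For $\tau<NT$, it violates only the rows $j>N$ of the larger system. The residual is at most $C[\sum_{j>N}(g_j^2+\mu_j)]^{1/2}$, which tends to zero uniformly on bounded time intervals. By Eq. (S10), $u$ and $\Psi$ converge locally uniformly, the latter for $|p|\le\frac14$. Their limits satisfy Eqs. (11) and (S11).

### E. Cancellation of the phase to all orders

For $|p|\le\frac14$,

$$
\ln B=2\,\mathrm{artanh}\,\frac{2py}{p^2+x+5/4}.
$$

The argument has modulus below $0.82$. Thus $\ln B$ is $\sqrt{1-x^2}$ times a function that is smooth in $x$, uniformly in $p$.

Its Fourier coefficients on $[-1,1]$ are $O(|n|^{-3/2})$. To see this, integrate by parts once, bound the two end intervals of length $1/|n|$ directly, and integrate by parts again on the remainder.

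For $n\ne0$, the sum $\sum_{j\le J}e^{2\pi inj\alpha}$ is bounded by $1/[2\,\mathrm{dist}(n\alpha,\mathbb Z)]$. The points $n\alpha$ with $0\le n\le n_0$ are $1/(3n_0)$-separated modulo one. Hence $\sum_{1\le n\le n_0}1/\mathrm{dist}(n\alpha,\mathbb Z)\le Cn_0\ln2n_0$, and $\sum_{n\ge1}n^{-3/2}/\mathrm{dist}(n\alpha,\mathbb Z)$ converges. With Eq. (4),

$$
\Big|\sum_{k\le J}\ln B_k(p)-\pi pJ\Big|\le C\qquad\text{for all }J. \tag{S12}
$$

Since $0\le\tau/T-J<1$, the scalar factor in Eq. (S2) is bounded. All roots have $|p_j|\ge\frac12$, so Eq. (S11) bounds $m$ as well. Thus $\Psi$ is analytic in $|p|\le\frac14$ and bounded there uniformly in time.

Cauchy's estimates bound all its derivatives at $p=0$, and give $K\le C(s+1)/\Delta$. The Schwarz lemma gives

$$
\|\Psi(\tau,p)-\Psi(\tau,0)\|\le C|p| .
$$

For imaginary $p$ outside the disk, the same inequality holds because both vectors are normalized.

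The initial square pulse lasts at most $C/\Delta$. It prepares $\Psi(0,0)$, and hence $\Psi(0,p)$, up to an error $C|p|$. Unitary evolution preserves the size of that error. This proves Eq. (7) for $\varepsilon=0$.

### F. Mean power, pulse area and drive errors

For finite $N$, expand the first component of Eq. (11) to order $1/p$, using $B_k=1+4y_k/p+\dots$. This gives

$$
\tfrac12u^2=\partial_\tau\Big(4\sum_{k\le J}y_k+\sum_je_1\cdot\partial_pR_j\Big),
$$

where the bracket is continuous at the pulse centers. By Eq. (S11), $\int_0^\tau u^2d\tau'=8\sum_{k\le J}y_k+O(1)$, uniformly in $N$. Since $\langle y\rangle=\pi/4$, the mean of $u^2$ is $2\pi/T=4/(s+1)$. This completes Eq. (6).

Next, $B_k(0)=1$, so $\Psi(\tau,0)=m(\tau,0)$ is a real unit vector. For finite $N$, multiply all $h_j$ by $\gamma$ and raise $\gamma$ from 0 to 1. The vector $m(\tau,0)$ moves along the unit circle, starting at $e_1$. Differentiating $X=\gamma(b+AX)$ and using Eq. (S10) bounds its speed by $C\Gamma$. Define $\Phi(\tau)$ as the angle swept, so that $|\Phi|\le C\Gamma$.

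Between pulse centers, Eq. (11) gives $\partial_\tau\Phi=u$. At a center $iT$, $\Phi$ could jump only by a multiple of $2\pi$. By unique solvability, that multiple is unchanged when all the other $h_j$ are scaled continuously to zero. For the remaining pulse, Eq. (13) at its center gives

$$
R_i=\frac{4\gamma y_ip}{1+\gamma^2}\,(\gamma\kappa_ie_1+e_2).
$$

This vanishes at $p=0$ for every $\gamma$ and either sign of $\kappa_i$, so there is no jump. Thus $\Phi$ is the pulse area, and $|\Phi|\le C\Gamma$ persists as $N\to\infty$.

Each pulse contributes at most $2/c$ to $\int_0^\tau\Gamma\,d\tau'$. A pulse with $j>2(J+1)$ contributes at most $c^{-1}e^{-cy_jjT/2}$, which is summable by Eq. (S4). Hence

$$
|\Phi|\le C,\qquad\int_0^\tau|\Phi|\,d\tau'\le C\,(1+\tau/T). \tag{S13}
$$

Including the initial square pulse changes only the constants.

For the field $(1+\varepsilon)u$, move to the frame $\chi=e^{-(1+\varepsilon)\Phi E}\psi$. The generator becomes

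$$
p\big[c-e^{-(1+\varepsilon)\Phi E}\sigma_ze^{(1+\varepsilon)\Phi E}\big].
$$

It differs from its value at $\varepsilon=0$ by at most $2|p\varepsilon\Phi|$. Duhamel's formula gives

$$
\|\psi_{\delta,\varepsilon}-\psi_{\delta,0}\|\le|\varepsilon\Phi|+2|p\varepsilon|\int_0^\tau|\Phi|\,d\tau' .
$$

Inserting Eq. (S13) and $|p|\tau/T=|\delta|t/\pi$ proves Eq. (7) in full.

## Derivation of the limits on any dressing field

We return to physical time and set $\lambda=(s+1)\delta/2$. Then $H=\lambda(c-\sigma_z)+V(t)$, where $V$ is off-diagonal with a possibly complex matrix element $\Omega(t)$.

### G. Periodic fields

Let the period be $t_0$. Write the one-period propagator as $e^{-ic\lambda t_0}U(\lambda)$, where $U$ is entire in $\lambda$ and lies in $SU(2)$ for real $\lambda$. If a quasienergy were constant on an interval, then $\mathrm{tr}\,U=2\cos(c\lambda t_0+\phi)$ would hold there for some $\phi$. By analyticity, it would hold everywhere.

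Now expand $U$ in powers of $V$. As $\lambda\to\infty$, each term beyond the zeroth tends to zero by the Riemann–Lebesgue lemma. The $n$th term is bounded by $(\int_0^{t_0}|\Omega|\,dt)^n/n!$. Hence $\mathrm{tr}\,U-2\cos\lambda t_0\to0$, which is a contradiction because $0<c<1$.

Outside a countable set, both quasienergies are therefore locally analytic with nonzero slope. Decompose the state into Floquet states and change variables from $\delta$ to the quasienergy. If $\delta$ has a density, the Riemann–Lebesgue lemma shows that the ensemble average of $\psi_\delta(nt_0+t')$ tends to zero as $n\to\infty$. By continuity, the convergence is uniform for $t'\in[0,t_0]$. The overlap with every common readout state thus vanishes.

### H. The third-order shift and the cost of removing it

The following argument uses the description of a drive as a curve whose curvature is set by the Rabi frequency, as in Ref. [6]. Let $\psi_0$ and $\psi_0^\perp$ be orthonormal solutions at $\delta=0$. In this moving basis,

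$$
\sigma_z=\begin{pmatrix}z&\bar\zeta\\ \zeta&-z\end{pmatrix},\qquad z=1-2\rho_S,\qquad z^2+|\zeta|^2=1 .
$$

The unit vector $(\zeta,z)$ moves with speed $2|\Omega|$. Hence $|\dot\zeta|\le2|\Omega|$ and $|\dot z|\le2|\Omega||\zeta|$.

Write $\psi_\delta=e^{-i\theta}(\psi_0+r\psi_0^\perp)$ with complex $\theta$. The equations of motion are

$$
\dot\theta=\lambda(c-z-\bar\zeta r),\qquad i\dot r=\lambda(2zr-\zeta+\bar\zeta r^2).
$$

Denote the Taylor coefficients in $\lambda$ by $\theta_n$ and $r_n$. They satisfy

$$
\dot\theta_1=c-z,\qquad\dot r_1=i\zeta,\qquad i\dot r_2=2zr_1,\qquad\dot\theta_3=-\bar\zeta r_2 .
$$

It follows that

$$
\frac{d}{dt}(\theta_3+i\bar r_1r_2)=2z|r_1|^2 . \tag{S14}
$$

When $r_1$ and $r_2$ are bounded, averaging gives Eq. (8), since $w=(s+1)r_1/2$.

Now assume that the first three derivatives of $\psi_\delta$ are bounded. Take averages along a sequence of times on which all those used below converge. If the mean power has no limit, $P$ denotes its upper limit.

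Normalization makes $\theta_1$ real, and $\theta_1^2+|r_1|^2\le k^2$ with $k=2K/(s+1)$. Boundedness of $\theta_1$ and $\theta_3$ gives $\overline z=c$ and $\overline{z|r_1|^2}=0$. Therefore

$$
\overline{|\zeta|^2}\le1-c^2,\qquad\overline{|r_1|^2}=\overline{(1-z)|r_1|^2}\le k^2(1-c)\le k^2(1-c^2). \tag{S15}
$$

Also $\dot\theta_1^2+|\dot r_1|^2=1+c^2-2cz$, whose average is $1-c^2$. Integration by parts and the Cauchy–Schwarz inequality give

$$
1-c^2\le2\sqrt P\left(k\,\overline{|\zeta|^2}^{\,1/2}+\overline{|r_1|^2}^{\,1/2}\right). \tag{S16}
$$

*Mean power.* Inserting Eq. (S15) gives $Pk^2\ge(1-c^2)/16$. Since $1-c^2=4s/(s+1)^2$, this is $PK^2\ge s/16$.

*Sensor population.* If $\limsup\rho_S<\frac12$, then $z$ is eventually bounded below by a positive constant, and so $\overline{|r_1|^2}=0$. Integration by parts then gives $\overline{|\zeta|^2}\le2\sqrt P\,\overline{|r_1|^2}^{1/2}=0$. This contradicts Eq. (S16).

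*Peak Rabi frequency.* There are thus arbitrarily late times with $z\le c/2$. At such a time, the curve $(r_1,\theta_1)$ has speed $v\ge1$. Its acceleration never exceeds $2\Omega_{\max}$, where $\Omega_{\max}=\sup_t|\Omega|$. Over an interval of half-length $v/(2\Omega_{\max})$ around that time, it advances by at least $v^2/(2\Omega_{\max})$.

The curve stays in a ball of radius $k$, so $k\,\Omega_{\max}\ge\frac14$. This is $K\Omega_{\max}\ge(s+1)/8$, which completes the proof of Eq. (9).
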